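# Kepler bound: planetary systems of BPS monopoles

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** MacKay and Salour showed that two well-separated BPS monopoles, in the Taub NUT approximation, obey Kepler's first two laws and a modified third law. We extend these laws to any number $N\ge3$ of monopoles, moving in the exact metric of their moduli space. We prove that there is a set of bound, quasi-periodic motions of positive Liouville measure on which the three laws hold for all time, with explicit error exponents. The third law acquires a new term, the internal energy of the cluster being orbited.

## 1. Introduction

Kepler's laws are exact for one planet and approximate for several. That the approximation can last for ever is a much later discovery, which began with Arnold's work on small divisors [1]. This article asks the same question about solitons.

Slowly moving $SU(2)$ BPS monopoles follow geodesics on their moduli space [2,3]. For a distant pair the metric is approximately Taub NUT, and Gibbons and Manton found that the orbits are conics [4]. MacKay and Salour [5] showed that the motion is Keplerian about a displaced focus. Its semi-major axis $a$, period $T$ and relative electric charge $Q$ satisfy
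$$4\pi^2a^2(a+1)/T^2=Q^2. \tag{1}$$
The underlying hidden symmetry also survives in hyperbolic space [6].

Less is known about the exact metric. For two monopoles, Wojtkowski obtained bounded geodesics by KAM theory [7], and Bates and Montgomery found closed ones [8]. For larger $N$, Bielawski found closed geodesics inside a totally geodesic copy of the two-monopole space [9], which has measure zero. Gibbons and Manton derived the asymptotic $N$-monopole metric but left its dynamics unsolved [10]. To our knowledge, bound motions have not been shown to have positive measure for any $N\ge3$, in either metric.

We prove this for every $N\ge 3$. In our motions the $n$th monopole orbits the first $n-1$, and
$$\frac{4\pi^2a_n^2\,(a_n+n/2)}{T_n^2}=\Big(\frac n2Q_n^2+\frac{n}{n-1}E_{n-1}\Big)\Big(1+O(a_n^{-5/3})\Big). \tag{2}$$
Here $E_{n-1}$ is the internal energy of the inner cluster. Since $E_1=0$, the case $n=2$ is (1). Both corrections to Kepler's law in (2) are larger than the error.

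We borrow the strategy of successive averaging from the hierarchical three-body problem [11]. The Newtonian theorems [1,11] do not themselves apply: the forces here depend on velocity, the charges are dynamical, and the exact metric is not known explicitly.

Section two solves the Taub NUT problem with an added Coulomb term. Section three adds monopoles one at a time in the Gibbons–Manton metric, and shows that the system is nondegenerately integrable to all orders. Section four passes to the exact metric and ends with the precise theorem.

## 2. The Taub NUT Kepler problem

Fix $n\ge2$ and $W\ge0$, and put $\mu=(n-1)/n$. Let $A(\mathbf y)$ be a Dirac one-form, with curl $\mathbf B=\mathbf y/r^3$, where $r=|\mathbf y|$. Consider the Hamiltonian and symplectic potential
$$K_W=\frac{p^2}{2\mu(1-n/r)}+\frac\mu2\Big(1-\frac nr\Big)Q^2-\frac Wr,\qquad \Theta=\mathbf p\cdot d\mathbf y+Q\big(\mu\,d\vartheta+(n-1)A\big). \tag{3}$$
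The charge $Q$ and the angular momentum $\mathbf G=\mathbf y\times\mathbf p-(n-1)Q\hat{\mathbf y}$ are conserved.

When $W=0$, rescaling length and time by $n/2$ gives the problem of [5]. Its bound orbits are therefore ellipses, described with equal areas about a focus whose distance from $\mathbf y$ is $r-n$.

For general $W$, substitute $p^2=p_r^2+(G^2-(n-1)^2Q^2)/r^2$ into $K_W=\mathcal E$. This gives
$$p_r^2=-\alpha+\frac{2\beta}{r}-\frac{G^2+2(n-1)W}{r^2},$$
where
$$\alpha=\mu^2Q^2-2\mu\mathcal E,\qquad \beta=\mu^2M+\frac n2\alpha,\qquad M=\frac n2Q^2+\frac W\mu .$$
Let $r_\pm$ be the turning points and put $a=\frac12(r_++r_-)-n$. Then $a+n=\beta/\alpha$, so $a+n/2=\mu^2M/\alpha$. The radial period is
$$T=2\mu\int_{r_-}^{r_+}\frac{(r-n)\,dr}{\sqrt{\alpha(r_+-r)(r-r_-)}}=\frac{2\pi\mu a}{\sqrt\alpha}.$$
Eliminating $\alpha$ gives the exact law
$$\frac{4\pi^2a^2(a+n/2)}{T^2}=\frac n2Q^2+\frac n{n-1}W. \tag{4}$$

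We also need action-angle variables. For a frame $R\in SO(3)$, let $\sigma(R)$ be the component of its angular velocity form along its third axis. Here and below we pass freely to finite covers of frames and angles. A *chart* is thus a symplectic local diffeomorphism, not necessarily injective.

Take the third axis of $R$ along $\mathbf G$, and the first along the part of $\mathbf y$ normal to $\mathbf G$. Then $\Theta=p_r\,dr+Q\,d\psi+G\sigma(R)$ for a suitable phase $\psi$; these are the Andoyer variables of a top with axis $\hat{\mathbf y}$. Now introduce the radial angle $\ell$ and the action
$$\Lambda=G+\frac1{2\pi}\oint p_r\,dr=\frac\beta{\sqrt\alpha}+G-\sqrt{G^2+2(n-1)W}. \tag{5}$$
The usual generating function shifts $\psi$ and turns the first axis of $R$ to the pericentre. Up to an exact form,
$$\Theta=\Lambda\,d\ell+Q\,d\psi+G\sigma(R).$$

We shall work with $\lambda$ large, $G/\Lambda$ in a compact subset of $(0,1)$, $W\le\lambda$, and
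$$r\asymp\lambda^4,\qquad p\asymp\lambda,\qquad Q\asymp\lambda^3,\qquad \Lambda,G\asymp\lambda^5,\qquad T\asymp\lambda^3. \tag{6}$$
In variables rescaled by these powers, the Poisson bracket of phase-independent functions carries a factor $\lambda^{-5}$. The equations for $(\mathbf y,\mathbf p)$ depend analytically on $\lambda^{-2}$ and $W\lambda^{-6}$, and are Newton's when both vanish. Hence $\mathbf y$ and $\mathbf p$ are given by the classical Delaunay formulae, with relative error $O(\lambda^{-2})$.

Averaging over $\ell$, with the true anomaly as integration variable, therefore gives
$$\langle\mathbf B\rangle=O(\lambda^{-10}),\qquad \Big\langle\frac{\hat{\mathbf y}\otimes\hat{\mathbf y}}{r^3}\Big\rangle=\frac{1-\hat{\mathbf G}\otimes\hat{\mathbf G}}{2b^3}+O(\lambda^{-14}),\qquad b=\frac{2\Lambda G}{\mu^2nQ^2}. \tag{7}$$
Finally, define $\mathcal E^\circ(\Lambda,Q,W)$ by solving $\Lambda=\beta/\sqrt\alpha$. From (5),
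$$\begin{gathered}\mathcal E=\mathcal E^\circ+O(W\lambda^{-8}),\qquad \mathcal E^\circ=\mathcal E^\circ|_{W=0}+O(W\lambda^{-4}),\\ \mathcal E^\circ|_{W=0}=\frac\mu2Q^2-\frac{\mu^3n^2Q^4}{8\Lambda^2}+O(\lambda^{-2}).\end{gathered} \tag{8}$$
By analyticity, all these estimates may be differentiated in the rescaled variables.

## 3. The Gibbons–Manton Kepler problem

Take $n$ monopoles with positions $\mathbf x_i$, momenta $\boldsymbol\pi_i$, charges $q_i$ and phases $\theta_i$. Remove the centre of mass and the total phase, so that $\sum\mathbf x_i$, $\sum\boldsymbol\pi_i$ and $\sum q_i$ vanish. On vectors with $\sum u_i=0$ define
$$V_n(u)=\sum_iu_i^2-\sum_{i<j}\frac{(u_i-u_j)^2}{|\mathbf x_i-\mathbf x_j|}.$$
The geodesic flow of the Gibbons–Manton metric [10], on its phase space $\mathcal P_n$, is given by
$$H_n=\tfrac12V_n^{-1}(\boldsymbol\pi)+\tfrac12V_n(q),\qquad \Theta_n=\sum_i(\boldsymbol\pi_i\cdot d\mathbf x_i+q_i\,d\theta_i)+\sum_{i<j}(q_j-q_i)A(\mathbf x_j-\mathbf x_i).$$
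The velocities are $\mathbf v=V_n^{-1}\boldsymbol\pi$. We use the Jacobi variables
$$\mathbf y_j=\mathbf x_j-\frac1{j-1}\sum_{i<j}\mathbf x_i,\qquad Q_j=q_j-\frac1{j-1}\sum_{i<j}q_i .$$

The new term in (2) comes from a virial identity, like the one Gibbons used for distinct monopoles [12]. The function $D=\sum\mathbf x_i\cdot\boldsymbol\pi_i$ generates dilations, because the Dirac two-forms vanish on the dilation field. Write $V_n=1-U$, with $U$ homogeneous of degree $-1$. Then
$$\{D,H_n\}=V_n(\mathbf v)+\tfrac12U(\mathbf v)-\tfrac12U(q)=H_n-Z_n,\qquad Z_n=\tfrac12\sum_i(q_i^2-v_i^2). \tag{9}$$

**Orders of magnitude.** Everything will depend on a small parameter $\epsilon$. Actions range over boxes whose sides are at least a power of $\epsilon$, and we rescale these to unit size. Write $f=O_c(\delta)$ if, for every $j$, the derivatives of order $j$ are bounded by $C_j\epsilon^{-cj}\delta$. A function or map is *tame* if it is $O_c(\epsilon^{-c})$ for some $c$. A function is *negligible* if it and each of its derivatives are smaller than every power of $\epsilon$.

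We shall choose integers $1=s_2<\dots<s_N$ and put $\lambda_n=\epsilon^{-s_n}$. For each $n$ we construct a tame, rotation-equivariant chart
$$\Phi_n:\ \mathcal B\times\mathbb T^{4n-6}\times SO(3)\to\mathcal P_n,$$
with symplectic form $d(\sum I_i\,d\phi_i+J\sigma)$. The box $\mathcal B$ carries $4n-5$ actions $I$. The last is the length $J$ of the total angular momentum $\mathbf J$, and its angle turns the frame about $\mathbf J$. The chart will have two properties.

* **(a)** $H_n$ is a tame function $h(I)$ plus a negligible one, and $|\det h''|\ge\epsilon^c$ for some $c$.
* **(b)** For $2\le j\le n$ we have $|\mathbf y_j|\asymp\lambda_j^4$ and $Q_j\asymp\lambda_j^3$. Each $\mathbf y_j$ makes an angle less than $n/(10N)$ with the plane normal to $\mathbf J$.

For $n=2$ we have $H_2=K_0$, and Section 2 supplies the chart, with one exception: $h$ depends only on $(\Lambda_2,Q_2)$. By (8), property (a) holds in these two variables. For the pair, $I$ will mean these two actions and $\phi$ their angles.

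Now suppose $\Phi_{n-1}$ is given. Put $\lambda=\epsilon^{-s}$, with $s=s_n$ to be chosen last. We write
$$f=\tilde O(\delta)\quad\text{if}\quad f=O_c(\epsilon^{-c}\delta)\ \text{ with $c$ independent of $s$}.$$
Tame quantities belonging to the inner cluster are thus $\tilde O(1)$. By enlarging $s$, any such loss $\epsilon^{-c}$ can be made smaller than a given positive power of $\lambda$.

**Averaging.** Let $h$ satisfy (a), with $d$ actions. The image of $h'$ contains a ball whose radius is a power of $\epsilon$. By the usual measure estimate, this ball contains some $\omega=h'(I_0)$ with $|k\cdot\omega|\ge\epsilon^{c_1}|k|^{-d}$ for all nonzero integer vectors $k$.

Given $c$, shrink the box about $I_0$ by a sufficiently high power of $\epsilon$ and rescale. Then
$$k\cdot h'(I)=k\cdot\omega\,(1+O_0(\epsilon))\qquad\text{for }0<|k|\le\epsilon^{-c-1}.$$
The higher Fourier modes of a tame $P=O_c(\delta)$ are negligible. Writing a bar for the mean over $\phi$, we can therefore solve
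$$h'\cdot\partial_\phi S=P-\bar P \tag{10}$$
up to a negligible error, with $S=O_c(\epsilon^{-c_2}\delta)$. The index $c$ is unchanged, so this can be repeated on the same box.

More generally, let $H=H^{(0)}+H^{(1)}+P$, where the first two terms are independent of some angles $\phi$ and $P=\tilde O(\delta)$. We work with functions sharing the symmetries of $H$; a Poisson bracket costs $\tilde O(1)$. Let $\varpi$ and $g$ be powers of $\lambda$ with $\delta/\varpi\le g\le\lambda^{-1}$, and suppose that:

* the equation $\{S,H^{(0)}\}=P-\bar P$ can always be solved as in (10), with a further factor $\varpi^{-1}$;
* bracketing with $H^{(1)}$ multiplies orders by $\tilde O(\varpi g)$.

Then $S=\tilde O(\delta/\varpi)$, and for large $s$ its time-one map is close to the identity and preserves the class $O_c$. By Taylor's formula this map transforms $H$ into
$$H^{(0)}+H^{(1)}+\bar P+\tilde O(\delta g). \tag{11}$$
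Absorb $\bar P$ into $H^{(1)}$ and repeat. Each repetition gains the same factor $\epsilon^{-c_3}g$, which is at most $\epsilon$ for large $s$. Let the number of repetitions tend to infinity sufficiently slowly as $\epsilon\to0$. We obtain a tame symplectic map, respecting the symmetries, after which (11) holds and $H$ is independent of $\phi$ up to a negligible term.

We shall use this three times, suppressing negligible terms.

**Adding a monopole.** Let $\boldsymbol\xi_i$ and $\kappa_i$, for $i<n$, be the inner positions and charges relative to their means. Put $\mathbf y=\mathbf y_n$ and $Q=Q_n$, in the regime (6).

The new magnetic terms in $\Theta_n$ are $\sum(Q-\kappa_i)A(\mathbf y-\boldsymbol\xi_i)$. The homotopy formula gives
$$A(\mathbf y-\boldsymbol\xi)=A(\mathbf y)+d\chi-\int_0^1\mathbf B(\mathbf y-t\boldsymbol\xi)\cdot\big(\boldsymbol\xi\times(d\mathbf y-t\,d\boldsymbol\xi)\big)\,dt .$$
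Absorb the exact terms into the phases and the integrals into the momenta. This identifies our region of $\mathcal P_n$, symplectically and equivariantly, with a region in the product of $\mathcal P_{n-1}$ and the phase space (3). Since $\sum\boldsymbol\xi_i=0$, the shift in $\mathbf p$ is $\tilde O(\lambda^{-8})$. The shift in $\boldsymbol\pi_i$ is $\frac12Q\,\mathbf B\times\boldsymbol\xi_i+\tilde O(\lambda^{-8})$.

Split the argument of $V_n$ in the same way, into inner components $u_i$ of sum zero and a relative component $w$. Then
$$V_n=V_{n-1}(u)+\mu w^2-\sum_{i<n}\frac{(w-u_i)^2}{|\mathbf y-\boldsymbol\xi_i|}.$$
Its $uu$, $uw$ and $ww$ blocks are respectively
$$V_{n-1}-1/r+\tilde O(r^{-2}),\qquad \tilde O(r^{-2}),\qquad \mu(1-n/r)+\tilde O(r^{-3}).$$
Invert this matrix for the kinetic energy, and expand the charge term in multipoles. The result is
$$H_n=H_{n-1}+K_0-\frac{Z_{n-1}}r+Q\,\mathbf d\cdot\mathbf B+\mathcal U+\tilde O(\lambda^{-7}), \tag{12}$$
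where
$$\mathbf d=\sum_i\big(\kappa_i\boldsymbol\xi_i-\tfrac12\boldsymbol\xi_i\times\mathbf v_i\big),\qquad \mathcal U=\frac{Q^2}{4r^3}\sum_i\big(\xi_i^2-3(\boldsymbol\xi_i\cdot\hat{\mathbf y})^2\big).$$
The three displayed couplings have orders $\lambda^{-4}$, $\lambda^{-5}$ and $\lambda^{-6}$.

**The fast angles.** First average over the inner angles. Take $H^{(0)}=h(I)$, $H^{(1)}=K_0$ and $(\delta,\varpi,g)=(\lambda^{-4},1,\lambda^{-3})$. The condition on $H^{(1)}$ holds because nothing depends on the outer phase, $K_0-\mu Q^2/2=O(\lambda^2)$, and the outer bracket carries $\lambda^{-5}$.

The function $\{D,h\}$ has mean zero, so (9) gives $\bar Z_{n-1}=h$. Hence
$$H_n=h(I)+K_{W}+Q\,\bar{\mathbf d}\cdot\mathbf B+\bar{\mathcal U}+\tilde O(\lambda^{-7}),\qquad W=h(I). \tag{13}$$
The inner energy has become the Coulomb coefficient of Section 2.

Now use the variables $(\Lambda,Q,G,\ell,\psi,R)$ of $K_W$. Because $W$ varies, $\Theta$ acquires a term $\tau\,dW$ with $\tau$ tame. The shift $\phi\mapsto\phi-\tau h'(I)$ removes this term up to an exact form, and does not affect (13).

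Next average over $\ell$. Take $H^{(0)}=h+\mathcal E^\circ(\Lambda,Q,h)$, $H^{(1)}=0$ and $(\delta,\varpi,g)=(\lambda^{-5},\lambda^{-3},\lambda^{-2})$. Only one frequency is involved, namely $\partial_\Lambda\mathcal E^\circ\asymp\lambda^{-3}$. By (7), the mean of the dipole term is $\tilde O(\lambda^{-7})$. Using (7) and (8),
$$H_n=h+\mathcal E^\circ-\frac{\mu^6n^3Q^8}{64\Lambda^3G^3}\,f+\tilde O(\lambda^{-7}),\qquad f=\sum_i\overline{\xi_i^2-3(\boldsymbol\xi_i\cdot\hat{\mathbf G})^2}, \tag{14}$$
where the bar is the inner mean.

**The slow angles.** Let $\mathbf L$ be the inner angular momentum, so that $\mathbf J=\mathbf L+\mathbf G$. Following Deprit [13], take a frame $R$ with third axis along $\mathbf J$ and first axis along $\mathbf L\times\mathbf G$. The inner and outer frames are then
$$R_L=RR_x(\iota_L)R_z(\gamma),\qquad R_G=RR_x(\iota_G)R_z(-\zeta),$$
where $R_x$ and $R_z$ are coordinate rotations. Both $\mathbf L$ and $\mathbf G$ are normal to the first axis of $R$, so $d\iota_L$ and $d\iota_G$ drop out of the symplectic potential. With $m=J-G$,
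$$L\sigma(R_L)+G\sigma(R_G)=L\,d\gamma+m\,d\zeta+J\sigma\big(RR_z(-\zeta)\big).$$

The mutual inclination $\iota$ satisfies $\cos\iota=m/L+\tilde O(\lambda^{-5})$. We keep $\iota$ in a fixed compact subinterval of $(0,1/(20N))$, which preserves (b). In (14) we may replace $G$ by $J$ and $\cos\iota$ by $m/L$; call the resulting quadrupole term $F$. By rotational invariance, nothing depends on the overall frame. There are two cases.

*The case $n\ge4$.* Here $\gamma$ is an inner angle and has already been averaged. The mean of $\sum\boldsymbol\xi_i\otimes\boldsymbol\xi_i$ is therefore symmetric about $\mathbf L$, and
$$f=\tfrac12\Delta(I)\,(3x^2-1),\qquad x=\frac mL,\qquad \Delta=\sum_i\overline{\xi_i^2-3(\boldsymbol\xi_i\cdot\hat{\mathbf L})^2}.$$
Since $\sum\boldsymbol\xi_i\otimes\boldsymbol\xi_i=\sum_{2\le j<n}\frac{j-1}j\,\mathbf y_j\otimes\mathbf y_j$, property (b) gives $\Delta\ge1$. Thus $|\partial_mf|\ge\epsilon^c$. Moreover the Hessian of $J^{-3}(3x^2-1)$ in $(J,x)$ has determinant
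$$-J^{-8}(72+108x^2)\ne0. \tag{15}$$

*The case $n=3$.* Now $\gamma$ is the argument of pericentre of the inner pair, and it has not been averaged. For a Newtonian ellipse the mean of $\mathbf y\otimes\mathbf y$ has eigenvalues $\frac12a^2(1+4e^2)$ and $\frac12a^2(1-e^2)$ along its axes. Hence $f=\frac14a^2(f_0+O_0(\epsilon^2))$, with $a=4\Lambda_2^2/Q_2^2$ and
$$f_0=2+3e^2-3\sin^2\!\iota\,(1-e^2+5e^2\sin^2\gamma),\qquad e^2=1-L^2/\Lambda_2^2 .$$
This is the Lidov–Kozai function [14]. Put $X=1-L/\Lambda_2$ and $Y=(L-m)/\Lambda_2$. Then $f_0$ is analytic near $X=Y=0$, and up to cubic terms
$$f_0=2+6X-6Y-3X^2-24XY+3Y^2+30XY\cos2\gamma .$$

At fixed $m$ we have $\partial_Xf_0=12$ at the origin. Nearby level curves are therefore graphs over $\gamma$, and $\Gamma=\frac1{2\pi}\oint L\,d\gamma$ is an action. Introducing it changes $\gamma$, $\zeta$ and the pair's fast angles by tame periodic shifts.

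The means of $X$ and $Y$ along a level curve are $\bar X=1-\Gamma/\Lambda_2$ and $\bar Y=(\Gamma-m)/\Lambda_2$. They differ from $X$ and $Y$ by quadratic terms. Averaging along the curve gives, again up to cubic terms,
$$f_0=2+6\bar X-6\bar Y-3\bar X^2-24\bar X\bar Y+3\bar Y^2 .$$
At the origin the Hessian of $f_0$ has determinant $-612$. The Hessian of $J^{-3}f_0$ in $(J,\bar X,\bar Y)$, at $J=1$, has determinant
$$\begin{vmatrix}24&-18&18\\-18&-6&-24\\18&-24&6\end{vmatrix}=864. \tag{16}$$
Work near a fixed point $\bar X=\bar Y>0$, so close to the origin that both determinants remain nonzero, $\iota$ is as small as required, and the level curves lie in $X,Y>0$. These conditions survive the correction $O_0(\epsilon^2)$. The first determinant lets us solve (10) for the frequencies $\partial f/\partial(\Gamma,m)$, after shrinking the box in $(\Gamma,m,\Lambda_2,Q_2)$ by a power independent of $s$.

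In both cases we can now average over the remaining one or two angles. Take $H^{(0)}=h+\mathcal E^\circ+F$, $H^{(1)}=0$ and $(\delta,\varpi,g)=(\lambda^{-7},\lambda^{-6},\lambda^{-1})$. The result is a function of the actions alone:
$$h_{\rm new}=h(I)+\mathcal E^\circ(\Lambda,Q,h(I))+F+\tilde O(\lambda^{-7}).$$

**Nondegeneracy.** Divide the actions into a fast group $(I,\Lambda/\lambda^5,Q/\lambda^3)$ and a slow group $(J/\lambda^5,m)$, adding $\Gamma$ to the slow group when $n=3$.

By (8), the fast block of the Hessian is, up to $\tilde O(\lambda^{-4})$, the direct sum of $h''$ and a $2\times2$ matrix. That matrix has diagonal entries of exact orders $\lambda^2$ and $\lambda^6$, and off-diagonal entries $O(\lambda^2)$. So the fast block has inverse $\tilde O(1)$.

The mixed block is $\tilde O(\lambda^{-6})$. The Schur complement is therefore $F''_{\rm slow}+\tilde O(\lambda^{-7})$. By (15) or (16), $(F''_{\rm slow})^{-1}=\tilde O(\lambda^6)$. For large $s$ the whole Hessian thus has a tame inverse, which is (a).

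Fix such an $s=s_n$, large enough also for the finitely many comparisons in Section 4. The composite of our maps is $\Phi_n$. We have not yet restricted $J/\Lambda$, so we may centre the box at $J/\Lambda=\sqrt{1-e_n^2}$ for any prescribed $e_n\in(0,1)$. We also shrink its sides to at most $\lambda_n^{-10}$, as we may do for $\Lambda_2$ and $Q_2$ at the start. This completes the induction.

## 4. The exact BPS Kepler problem

Let $\mathcal M_N$ be the centred $N$-monopole moduli space, with its $L^2$ metric normalized as in [10].

**Comparison of the metrics.** Choose the complex structure belonging to the vertical axis. Bielawski [15, Theorem 7.2] constructs a biholomorphism $\varphi$ onto an open subset of the full moduli space. Its domain is the part of the Gibbons–Manton space, modulo permutations, where the horizontal projections of the $\mathbf x_i$ are distinct. He proves that
$$|\varphi^*g_{L^2}-g_{\rm GM}|=O(e^{-c\,r_{\min}}),\qquad r_{\min}=\min_{i\ne j}|\mathbf x_i-\mathbf x_j|. \tag{17}$$

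The map joins two half-line solutions of the complex Nahm equation and passes to the complex gauge orbit. This construction commutes with adding scalars to the Nahm data and with rotating them about the chosen axis. So $\varphi$ respects translations, the total phase and vertical rotations, and (17) descends to the centred spaces. We use $\varphi$ and its cotangent lift to define positions and charges on $T^*\mathcal M_N$.

We need (17) with derivatives. As $r_{\min}\to\infty$, the metric $g_{\rm GM}$ and its complex structure tend smoothly to flat ones on balls of fixed radius. The metric $\varphi^*g_{L^2}$ is Ricci-flat, Kähler for the same complex structure, and uniformly equivalent to $g_{\rm GM}$. Such a metric is uniformly bounded in every $C^k$ on smaller balls [16, Section 2]. Interpolating with (17) shows that every derivative of the difference is exponentially small, wherever these balls lie in the domain of $\varphi$.

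Restrict $\Phi_N$ to frames for which $\mathbf J$ makes an angle between $0.1$ and $0.2$ with the vertical. For $i<j$ we have $\mathbf x_j-\mathbf x_i=\mathbf y_j+o(|\mathbf y_j|)$. By (b), the horizontal projections are therefore separated by at least a constant times $\epsilon^{-4}$. Since $\Phi_N$ is tame, the exact Hamiltonian $H_{\rm ex}$ equals $h(I)$ plus a negligible term.

**Invariant tori.** In Euler angles, $J\sigma=J\,d\gamma'+J_z\,d\zeta'$, which completes the action-angle variables. The function $h$ does not depend on $J_z$. Adapting a device of Herman and Féjoz [1], we consider
$$\hat H=H_{\rm ex}+\tfrac12J_z^2=\hat h+P,\qquad \hat h=h(I)+\tfrac12J_z^2 .$$
Here $P$ is negligible, while $\hat h$ and $(\hat h'')^{-1}$ are tame.

We use the following case of Koudjinan's KAM theorem [17]. Let $\mathcal D\subset\mathbb R^d$ be a ball, $d\ge2$, and put $l=2d+3$. Let $\mathsf K\ge1$ bound $\|\hat h\|_{C^l}$ and $\|(\hat h'')^{-1}\|$. There are constants $c_0,c_0'>0$, depending only on $d$, with this property. If
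$$0<\rho\le c_0\min(1,\operatorname{radius}\mathcal D),\qquad \|P\|_{C^l}\le c_0(\rho/\mathsf K)^{c_0'},$$
then $\mathcal D\times\mathbb T^d$ contains Lagrangian invariant tori of $\hat h+P$ with Diophantine linear flow. The measure of their complement is at most a constant times that of the actions which lie within $\rho$ of $\partial\mathcal D$, or violate $|k\cdot\hat h'|\ge\rho|k|^{-d}$ for some $k\ne0$.

Choose $\mathcal D$, with radius a power of $\epsilon$, so that $\hat h'$ is injective on it. Take $\rho$ to be a much higher power. The hypotheses then hold for small $\epsilon$, and the tori fill a proportion of $\mathcal D\times\mathbb T^d$ tending to one.

Now $J_z$ commutes with $\hat H$, so it is constant on each torus. Since the torus is Lagrangian, the flow of $J_z$ preserves it. This flow commutes with a dense linear flow, and so is itself linear. Hence $H_{\rm ex}=\hat H-\frac12J_z^2$ also has a linear flow on the torus. We have found bound, quasi-periodic geodesics which fill a set of positive measure and never leave our charts.

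**The three laws.** Fix such a geodesic and an index $n\ge3$, and put $\lambda=\lambda_n$. Define the inner energy by
$$E_{n-1}=\tfrac12V_{n-1}(\dot{\boldsymbol\xi})+\tfrac12V_{n-1}(\kappa).$$
A *revolution* runs from one closest approach of $\mathbf y_n$ to the origin until the next. Let $T_n$ be its duration, and put
$$a_n=\tfrac12\big(\max|\mathbf y_n|+\min|\mathbf y_n|\big)-n,$$
with the extrema taken over that revolution.

By (12), a later monopole $j>n$ perturbs the equations of the first $n$ by $\tilde O(\lambda_j^{-4})$. This is $O(\lambda^{-20})$ when $s_j$ is large.

Use the coordinates of (13). They differ from the original rescaled $(\mathbf y,\mathbf p)$ by $\tilde O(\lambda^{-9})$, and from the original inner variables by $\tilde O(\lambda^{-4})$. Thus $W=E_{n-1}+\tilde O(\lambda^{-4})$. Over a time $O(\lambda^3)$, both $W$ and $Q$ change by $O(\lambda^{-10})$.

The terms after $K_W$ in (13) are $\tilde O(\lambda^{-5})$. In the variables $\mathbf y/\lambda^4$, $\mathbf p/\lambda$, $t/\lambda^3$, they perturb the vector field by
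$$\lambda^3\cdot\lambda^{-5}\cdot\tilde O(\lambda^{-5})=\tilde O(\lambda^{-7}).$$
By Gronwall's inequality, the rescaled position and velocity follow a solution of $K_W$ to this accuracy for two periods. On that solution the zeros of $\dot r$ are simple. So $a_n$ and $T_n$ agree with its $a$ and $T$ to relative accuracy $\tilde O(\lambda^{-7})$. For large $s_n$ this is $O(\lambda^{-20/3})=O(a_n^{-5/3})$, and (4) gives (2).

If we also drop $W$, the perturbation is $\tilde O(\lambda^{-6})$. The position then follows a solution of $K_0$ to within $\tilde O(\lambda^{-2})$, which is $O(a_n^{-1/3})$. That solution obeys the first two laws exactly.

Finally, the averaging over $\ell$ moves $\Lambda$ by $\tilde O(\lambda^{-2})$, and the later maps leave it fixed. The final actions stay in their small box. Hence $\Lambda$ is constant for all time to relative accuracy $\tilde O(\lambda^{-7})$, and by (5) so are $a_n$ and $T_n$. For $n=2$ the same argument applies directly to $H_2=K_0$. We have proved the following.

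**Theorem.** *Let $N\ge3$ and $e_3,\dots,e_N\in(0,1)$. There are integers $1=s_2<\dots<s_N$ such that, for all sufficiently small $\epsilon$, the geodesic flow of $\mathcal M_N$ has an invariant set of positive Liouville measure consisting of bound, quasi-periodic motions. On this set $|\mathbf y_n|\asymp\epsilon^{-4s_n}$ and $Q_n\asymp\epsilon^{-3s_n}$ for $2\le n\le N$. Uniformly over all revolutions, past and future:*

1. *During each revolution, $\mathbf y_n(t)$ stays within $O(a_n^{-1/3})$ of a point moving on an ellipse. For $n\ge3$ its eccentricity is $e_n+o(1)$.*
2. *That point sweeps out equal areas in equal times about a focus.*
3. *The third law (2) holds, and $a_n$ and $T_n$ are constant to relative accuracy $O(a_n^{-5/3})$.*

## 5. Concluding remarks

The theorem is accurate enough to detect each modification of Kepler's laws. The focus is displaced by a distance of order $a_n^{1/2}$ [5], while the positional error tends to zero. In (2) the shift $n/2$ has relative size $a_n^{-1}$. For $n\ge3$ the energy term has relative size at least of order $a_n^{-3/2}$, since $Q_n^2\asymp a_n^{3/2}$ and $E_{n-1}\asymp Q_{n-1}^2$ is large. So (2) would be false with either correction omitted.

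Multiplying all velocities and charges by a constant only reparametrizes a geodesic, and leaves (2) unchanged. Bound motions therefore have positive measure at every positive energy, including the low energies at which the geodesic description applies.

The result has two limitations. It concerns strongly hierarchical systems, and we have not estimated the exponents $s_n$ or the threshold for $\epsilon$. It is also a theorem about the moduli space, and says nothing about the radiation emitted by orbiting dyons in the full field theory.

## References

[1] V. I. Arnold, Russ. Math. Surveys **18**:6 (1963) 85; J. Féjoz, Ergodic Theory Dynam. Systems **24** (2004) 1521; L. Chierchia and G. Pinzari, Invent. Math. **186** (2011) 1. For arbitrary Newtonian masses see the preprint *The N-body problem with arbitrary masses: invariant tori via a nested critical point framework*, arXiv:2612.45189.

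[2] N. S. Manton, Phys. Lett. B **110** (1982) 54; D. Stuart, Commun. Math. Phys. **166** (1994) 149.

[3] M. F. Atiyah and N. J. Hitchin, *The Geometry and Dynamics of Magnetic Monopoles* (Princeton, 1988).

[4] G. W. Gibbons and N. S. Manton, *Classical and quantum dynamics of BPS monopoles*, Nucl. Phys. B **274** (1986) 183.

[5] N. J. MacKay and S. Salour, *Kepler unbound: some elegant curiosities of classical mechanics*, arXiv:1406.5866.

[6] G. W. Gibbons and C. M. Warnick, *Hidden symmetry of hyperbolic monopole motion*, hep-th/0609051.

[7] M. P. Wojtkowski, *Bounded geodesics for the Atiyah–Hitchin metric*, Bull. Amer. Math. Soc. **18** (1988) 179.

[8] L. Bates and R. Montgomery, *Closed geodesics on the space of stable two-monopoles*, Commun. Math. Phys. **118** (1988) 635.

[9] R. Bielawski, *Existence of closed geodesics on the moduli space of k-monopoles*, Nonlinearity **9** (1996) 1463.

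[10] G. W. Gibbons and N. S. Manton, *The moduli space metric for well-separated BPS monopoles*, Phys. Lett. B **356** (1995) 32; hep-th/9506052.

[11] W. H. Jefferys and J. Moser, Astron. J. **71** (1966) 568; R. S. Harrington, Astron. J. **73** (1968) 190; L. Zhao, Celest. Mech. Dyn. Astron. **119** (2014) 91.

[12] G. W. Gibbons, *The Sen conjecture for fundamental monopoles of distinct type*, hep-th/9603176.

[13] A. Deprit, *Elimination of the nodes in problems of n bodies*, Celest. Mech. **30** (1983) 181.

[14] M. L. Lidov, Planet. Space Sci. **9** (1962) 719; Y. Kozai, Astron. J. **67** (1962) 591.

[15] R. Bielawski, *Monopoles and the Gibbons–Manton metric*, Commun. Math. Phys. **194** (1998) 297; hep-th/9801091.

[16] H.-J. Hein and V. Tosatti, *Higher-order estimates for collapsing Calabi–Yau metrics*, Camb. J. Math. **8** (2020) 683; arXiv:1803.06697.

[17] C. E. Koudjinan, *A KAM theorem for finitely differentiable Hamiltonian systems*, J. Differential Equations **269** (2020) 4720; arXiv:1909.04099.
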